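\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fnme}{\fN_H(\me)}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{/\!\!/}
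\newcommand{\rk}{{\mathrm{rk\,}}}
\newcommand{\codim}{{\mathrm{codim\,}}}
\newcommand{\trdeg}{{\mathrm{trdeg\,}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nullcones for coisotropy representations]{Nullcones for coisotropy representations via $\tri$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a homogeneous space of a reductive group, of complexity $c$ and rank $r$. Set
$\me=\h^\perp$, and let $\fN$ be the nilpotent cone of $\g^*$. Using Knop's theory of the moment
map, Panyushev showed that $\me\cap\fN$ has pure codimension $r$ in $\me$ and that, for affine
$G/H$, it coincides with the nullcone of the $H$-module $\me$ exactly when $c=0$. We give a short
proof from first principles. It rests on sorting the subalgebras of $\tri$ by dimension, and it needs
no differential operators, local structure theorem, or symplectic geometry.
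\end{abstract}
\maketitle

\section*{Introduction}

\noindent
This note gives an elementary proof of the main result of D.\,Panyushev's article~\cite{p25}.
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected
reductive group and $H\subset G$ a closed subgroup, possibly disconnected. Gothic letters stand for
Lie algebras, and `almost all' means `all in a dense open subset'.

Fix a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical $U$. The
{\it complexity\/} $c$ and the {\it rank\/} $r$ of $G/H$ are defined as follows: the minimal codimension
of a $B$-orbit in $G/H$ is $c$, and that of a $U$-orbit is $c+r$. We identify $\g^*$ with $\g$ by a
non-degenerate invariant symmetric form, so that the {\it coisotropy representation\/} of $H$ is
$\me=\h^\perp\subset\g$. Its {\it nullcone\/} $\fnme$ is the common zero set of the homogeneous elements
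of $\bbk[\me]^H$ of positive degree. If $\bbk[\me]^H$ is finitely generated, this is the zero fibre of
$\me\to\me\md H$. Likewise, $\fN=\fN_G(\g)$ is the cone of nilpotent elements of $\g$.

The following statement combines Theorems~2.3, 2.4 and Proposition~2.5 of~\cite{p25}.

\begin{main} \leavevmode
\begin{itemize}
\item[\sf (i)] For any $H$, every irreducible component of\/ $\me\cap\fN$ has dimension $\dim\me-r$.
In particular, $\me$ and $\fN$ intersect properly if and only if $r=\rk\g$.
\item[\sf (ii)] One always has $\fnme\subset\me\cap\fN$. If $G/H$ is quasiaffine and $c=0$, then
$\bbk[\me]^H$ is finitely generated and $\fnme=\me\cap\fN$.
\item[\sf (iii)] If $G/H$ is affine, then $c+r\le\codim_\me\fnme\le 2c+r$, and
$\fnme=\me\cap\fN$ if and only if $c=0$.
\end{itemize}
\end{main}

The earlier proofs depend on two substantial bodies of work.

\textbullet \ Part {\sf (i)} is deduced in~\cite{p25} from F.\,Knop's theorem that the invariant moment
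map of $T^*(G/H)$ is equidimensional, with $r$-dimensional image~\cite[6.6,\,7.1]{kn90}; see
also~\cite[Section\,2]{kn02}. The difficult point is to find the image. Knop does this by means of
differential operators. The later geometric proofs use the local structure theorem:
see~\cite{kn94,v01} for quasiaffine varieties and~\cite{zh13} for the general case, where
Bia{\l}ynicki-Birula cells and degenerate horospheres also enter.

\textbullet \ Parts {\sf (ii)} and {\sf (iii)} use, in addition, the formula $\dim\me\md H=2c+r$, which comes
from the theory of doubled actions~\cite{p90}. Part {\sf (iii)} also uses the bound on $\dim\fnme$
from~\cite[Prop.\,3.6]{p95}, whose proof goes through Schwarz's estimate for self-dual representations
and a Luna--Richardson reduction.

None of these results is used below. In Section~\ref{sect:gen}, we list the textbook facts that we need
and consider the intersections of $\me$ with Borel subalgebras. In Section~\ref{sect:pure}, we show that a
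polynomial vanishing on almost all of these intersections vanishes on $\me$, provided that it is
$G$-invariant or $G/H$ is quasiaffine. This is checked on one projective line of the flag variety at a time,
where it becomes linear algebra in $\tri$. Part {\sf (i)} follows at once. In Section~\ref{sect:null}, we derive
{\sf (ii)} from the same proposition, and we obtain {\sf (iii)} by showing that a general Borel subalgebra
meets $\fnme$ only at the origin. The sources of the ideas that we borrow are indicated in the remarks.

\section{Generalities on Borel subalgebras}
\label{sect:gen}

\subsection{Standard facts}
The following can be found in~\cite{ha,vp}, or in any text on algebraic groups. The last three facts are
needed for part {\sf (iii)} only.

\begin{itemize}
\item[(F1)] The Borel subalgebras cover $\g$. For each of them, $\be^\perp=[\be,\be]=\be\cap\fN$, and
$F(x+y)=F(x)$ whenever $F\in\bbk[\g]^G$, $x\in\be$, $y\in\be^\perp$. Also, $\codim_\g\fN=\rk\g$.
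\item[(F2)] If $X$ is irreducible, then each component of a non-empty fibre of a morphism $X\to Y$ has
codimension $\le\dim Y$ in $X$. Hence a closed cone in a vector space that meets a $d$-dimensional
subspace only at $0$ has codimension $\ge d$. (Project its components along the subspace.)
\item[(F3)] (Hilbert) If some homogeneous polynomials on a vector space $V$ have $0$ as their only common
zero, then $\bbk[V]$ is a finite module over the algebra that they generate.
\item[(F4)] (Rosenlicht) For an irreducible $H$-variety $X$, the minimal codimension of an orbit equals
$\trdeg\bbk(X)^H$.
\item[(F5)] (Hilbert--Mumford) If $H$ is reductive, with maximal torus $T_H$, and $\xi\in\fnme$, then
$\lim_{t\to0}\lambda(t)h{\cdot}\xi=0$ for some $h\in H$ and some one-parameter subgroup $\lambda$ of $T_H$.
\item[(F6)] (Generic smoothness) If $\varphi:C\to\mathbb A^n$ is a morphism and $C$ is smooth, then, for
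almost all $y\in\mathbb A^n$, the differential of $\varphi$ is onto at every point of the (possibly empty)
fibre $\varphi^{-1}(y)$.
\end{itemize}

\subsection{Intersections of $\me$ with Borel subalgebras}
Let $\cB\simeq G/B$ be the variety of Borel subalgebras of $\g$. The $B$-orbit and the $U$-orbit of
$gH\in G/H$ have the same codimensions as $\h+g^{-1}{\cdot}\be$ and $\h+g^{-1}{\cdot}\ut$ have in $\g$.
Passing to orthogonal complements, we see that
\begin{equation} \label{eq:Omega}
  \Omega=\{\be'\in\cB\mid \dim(\me\cap\be')=c+r \ \ \&\ \ \dim(\me\cap\be'^\perp)=c\}
\end{equation}
is a dense open $H$-stable subset of $\cB$. The cotangent space of $\cB$ at $\be'$ is
$(\g/\be')^*=\be'^\perp$, and the conormal space to the orbit $H{\cdot}\be'$ is $\me\cap\be'^\perp$.
Thus, the $H$-orbits in $\Omega$ have codimension $c$.

Let $p:\be=\te\oplus\ut\to\te$ be the projection, and put $G_\Omega=\{g\in G\mid g^{-1}{\cdot}\be\in\Omega\}$.

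\begin{lm}[{cf.~\cite[6.3]{kn90}}] \label{lm:t1}
The subspace $\te_1=p(g{\cdot}\me\cap\be)$ is the same for all $g\in G_\Omega$, and $\dim\te_1=r$.
\end{lm}
\begin{proof}
By~\eqref{eq:Omega}, the spaces $g{\cdot}\me\cap\be$ and $p(g{\cdot}\me\cap\be)$ have constant dimensions
$c+r$ and $r$. The orthogonal complement of the latter in $\te$ is
\[
   \te\cap(g{\cdot}\h+\ut)=p(g{\cdot}\h\cap\be),
\]
and it therefore defines a morphism from the irreducible variety $G_\Omega$ to a Grassmannian of $\te$.
This complement is the Lie algebra of a subgroup of $T$, namely, of the image of $gHg^{-1}\cap B$ in
$B/U\simeq T$. So it is rational with respect to the cocharacter lattice. Thus, the ratios of its Pl\"ucker
coordinates take values in $\mathbb Q$ only. They must be constant, because a non-constant rational
function omits only finitely many values in $\bbk$.
\end{proof}

\section{A vanishing property and the purity of $\me\cap\fN$}
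\label{sect:pure}

\noindent
From now on, $\be$ denotes a variable point of $\cB$.

\begin{prop} \label{prop:key}
Let $F\in\bbk[\g]$ vanish on $\me\cap\be$ for almost all\/ $\be\in\cB$. Assume that either
{\sf (a)} $F$ is $G$-invariant, or {\sf (b)} $G/H$ is quasiaffine. Then $F$ vanishes on $\me$.
\end{prop}
\begin{proof}
1. Let $\Gamma\subset\cB$ be the set of all $\be$ such that $F$ vanishes on $\me\cap\be$. By (F1), we have to
show that $\Gamma=\cB$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding minimal
parabolic subgroup. The fibres of the projections $G/B\to G/P_\alpha$ will be called {\it lines}. It suffices
to prove that
\begin{itemize}
\item[$(\ast)$] \ {\it a line having infinitely many points in $\Gamma$ is contained in $\Gamma$.}
\end{itemize}
Indeed, the projections are open maps. So $(\ast)$ implies that the interior of $\Gamma$, which is non-empty,
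is a union of fibres of each projection. Its preimage in $G$ is then stable under right multiplication
by $B$ and by all $P_\alpha$. Since these groups generate $G$, we get $\Gamma=\cB$.

2. A line consists of the Borel subalgebras contained in a parabolic subalgebra
$\p=\z\oplus\es\oplus\n$. Here $\n=\p^\perp$ is the Lie algebra of the unipotent radical, $\es\simeq\tri$,
and $\z$ is the centre of the Levi subalgebra $\z\oplus\es$. For $\be\subset\p$, we have
$\be^\perp=\n\oplus\bbk e_\be$ with $e_\be\in\es$ nilpotent, and different $\be$ give non-proportional
$e_\be$. Hence
\[
    \me\cap\p=(\h+\n)^\perp \quad\text{and}\quad \me\cap\be=(\h+\n+\bbk e_\be)^\perp .
\]
Suppose that infinitely many $\be\subset\p$ lie in $\Gamma$. We will show that $F$ vanishes on
$\me\cap\p$, which gives~$(\ast)$. Consider the Lie subalgebras
\[
   \q=(\h\cap\p)+\n=(\h+\n)\cap\p \quad\text{and}\quad \es_0=\q\cap\es=(\h+\n)\cap\es .
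\]

\textbullet \ If $\dim\es_0=3$, then $\me\cap\be=\me\cap\p$ for every $\be\subset\p$, and we are done.

\textbullet \ If $\dim\es_0\le1$, then $(\me\cap\be)^\perp\cap\es=\es_0+\bbk e_\be$ is a proper subspace of
$\tri$. Such a subspace contains at most two nonzero nilpotent elements up to scalars. Therefore,
the map $\be\mapsto\me\cap\be$ is at most two-to-one on our line. So $F$ vanishes on infinitely many
subspaces of codimension $\le1$ in $\me\cap\p$, and hence on $\me\cap\p$.

It remains to treat the case $\dim\es_0=2$, in which $\es_0$ is a Borel subalgebra of $\es$.

3. Assume {\sf (a)}. Since $\es+\n$ is an ideal of $\p$, the algebra $\q$ normalises
$\q\cap(\es+\n)=\es_0+\n$. The normaliser of $\es_0+\n$ in $\p$ is the Borel subalgebra
$\be_0=\z+\es_0+\n$. Thus $\be_0^\perp\subset\q\subset\be_0$, and taking orthogonal complements gives
\[
     \be_0^\perp\ \subset\ \q^\perp=(\me\cap\p)+\n\ \subset\ \be_0 .
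\]
Choose $\be\in\Gamma$ on our line, with $\be\ne\be_0$. It is a hyperplane in $\p$ that contains $\n$ but not
$\be_0^\perp$. Hence
\[
     \q^\perp=(\q^\perp\cap\be)+\be_0^\perp=(\me\cap\be)+\be_0^\perp .
\]
By (F1) applied to $\be_0$, the invariant $F$ vanishes on this space, which contains $\me\cap\p$.

4. Assume {\sf (b)}. We claim that $\dim\es_0=2$ is then impossible. Let $R\subset G$ be the connected
subgroup with Lie algebra $\es+\n$, let $N$ be its unipotent radical, and put $K=R\cap H$. The Lie algebra of
$KN$ is $\es_0+\n$, so that $R/KN\simeq\mathbb P^1$. The $R$-orbit $Y=R/K\subset G/H$ is quasiaffine, and the
fibres of $Y\to R/KN$ are the $N$-orbits. The ideal of one such fibre in $\bbk[Y]$ is therefore a nonzero
rational $N$-module, and it contains an $N$-invariant $f\ne0$. But $\bbk[Y]^N=\bbk[R/KN]=\bbk$, so $f$ has no
zeros. This is a contradiction.
\end{proof}

\begin{thm} \label{thm:pure}
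For any $H$, all irreducible components of\/ $\me\cap\fN$ have codimension $r$ in $\me$. The
intersection is proper if and only if $r=\rk\g$.
\end{thm}
\begin{proof}
Let $\chi:\g\to\g\md G$ be the quotient morphism. If $F\in\bbk[\g]^G$ vanishes on $\te_1$, then it vanishes
on $\me\cap\be$ for all $\be\in\Omega$, by Lemma~\ref{lm:t1} and (F1). By
Proposition~\ref{prop:key}{\sf (a)}, it vanishes on $\me$. This means that $\chi$ maps $\me$ into
$\overline{\chi(\te_1)}$, a variety of dimension $\le r$. Since $\me\cap\fN$ is a fibre of this map, its
components have codimension $\le r$.

On the other hand, take $\be\in\Omega$ and a linear complement to $\me\cap\be^\perp$ in $\me\cap\be$. It has
dimension $r$, and it meets $\fN$ only at $0$ by (F1). By (F2), $\codim_\me(\me\cap\fN)\ge r$.

The last assertion holds because $\codim_\g\fN=\rk\g$.
\end{proof}

\begin{rmk}
(1) The complement just used is Knop's `almost section', and deducing equidimensionality from a section is
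also his idea, see \cite[Section\,2]{kn02} and \cite[Section\,5]{kn07}. Our contribution is the proof of the
opposite inequality, where Steps 1--3 above replace the computation of the image of the moment map.

(2) Case {\sf (b)} of Proposition~\ref{prop:key} restates a known fact: the $G$-translates of the conormal
bundles to general $U$-orbits are dense in $T^*(G/H)$, see~\cite{kn94,v01}. The use of minimal parabolic
subgroups is borrowed from the theory of $B$-orbits, where it goes back to Vinberg and Matsuki;
see~\cite{v86,kn95}.

(3) Some hypothesis is needed in Proposition~\ref{prop:key}. If $G=SL_2$ and $H=B$, then $\me\ne0$, whereas
$\me\cap\be=0$ for almost all $\be$.
\end{rmk}

\section{The nullcone of the coisotropy representation}
\label{sect:null}

\noindent
For general $\be$, the space $\me\cap\be$ is the {\it generalised Cartan subspace\/} of \cite{p90,p25}.
We need nothing about it beyond the dimensions in~\eqref{eq:Omega}.

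\begin{thm} \label{thm:sph}
For any $H$, we have $\fnme\subset\me\cap\fN$. If $G/H$ is quasiaffine and $c=0$, then $\bbk[\me]^H$ is
finitely generated and $\fnme=\me\cap\fN$.
\end{thm}
\begin{proof}
The inclusion holds because the elements of $\bbk[\g]^G$ restrict to $H$-invariants on $\me$.

Let $G/H$ be quasiaffine and $c=0$. Take $\be\in\Omega$ and set $\ce=\me\cap\be$. An $H$-invariant that vanishes
on $\ce$ vanishes on $\me\cap h{\cdot}\be$ for all $h\in H$, and $H{\cdot}\be$ is open in $\cB$. Extending it
to a polynomial on $\g$ and applying Proposition~\ref{prop:key}{\sf (b)}, we see that it is zero. So the
restriction $\bbk[\me]^H\to\bbk[\ce]$ is injective.

Next, $\ce\cap\fN=\me\cap\be^\perp=0$. By (F3), $\bbk[\ce]$ is a finite module over the finitely generated
algebra $\bbk[\g]^G$, and hence so is its submodule $\bbk[\me]^H$. In particular, $\bbk[\me]^H$ is finitely
generated. Moreover, a homogeneous $f\in\bbk[\me]^H$ of degree $d>0$ satisfies on $\me$ an equation
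\[
    f^n+F_1f^{n-1}+\dots+F_n=0 ,
\]
where $F_i\in\bbk[\g]^G$ is homogeneous of degree $id$. Therefore, $f$ vanishes on $\me\cap\fN$.
\end{proof}

By Matsushima's criterion, the affine homogeneous spaces of $G$ are those with reductive~$H$.

\begin{prop} \label{prop:HM}
If $H$ is reductive, then $\be\cap\fnme=\{0\}$ for almost all\/ $\be\in\cB$.
\end{prop}
\begin{proof}
By (F4), there are algebraically independent $f_1,\dots,f_c\in\bbk(\cB)^H$. Let $\Omega'\subset\Omega$ be
the dense open $H$-stable subset on which they are regular and have linearly independent differentials.
For $\be\in\Omega'$, these differentials form a basis of the conormal space $\me\cap\be^\perp$. Consider the
dominant morphism $\varphi=(f_1,\dots,f_c):\Omega'\to\mathbb A^c$.

We may assume that $T\supset T_H$. By a {\it cell\/} we mean an orbit in $\cB$ of any Borel subgroup
containing $T$. By the Bruhat decomposition, there are finitely many cells. So (F6) shows that almost all
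$y\in\mathbb A^c$ have the following property: for every cell $C$, the differential of
$\varphi\vert_{C\cap\Omega'}$ is onto at each point of $C\cap\varphi^{-1}(y)$.

Let $\be\in\Omega'$ be such that $\varphi(\be)$ has this property, and let $\xi\in\be\cap\fnme$. Replacing
$(\be,\xi)$ with $(h{\cdot}\be,h{\cdot}\xi)$, $h\in H$, does not change $\varphi(\be)$. By (F5), we may thus assume
that $\xi$ lies in the sum of the positive weight spaces of a one-parameter subgroup of $T$. Then
$\xi\in\be_1^\perp$ for some Borel subgroup $B_1\supset T$. In particular, $\xi$ is nilpotent. Hence
$\xi\in\me\cap\be^\perp$, that is,
\[
      \xi=a_1\,d_\be f_1+\dots+a_c\,d_\be f_c \qquad (a_i\in\bbk).
\]
The condition $\xi\in\be_1^\perp$ says that this covector vanishes on the tangent space to the cell
$B_1{\cdot}\be$. As $d_\be\varphi$ maps that tangent space onto $\bbk^c$, all $a_i$ are zero.
\end{proof}

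\begin{thm} \label{thm:aff}
If $G/H$ is affine, then $c+r\le\codim_\me\fnme\le2c+r$. Furthermore, $\fnme=\me\cap\fN$ if and only if $c=0$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:HM}, the cone $\fnme$ meets some $(c+r)$-dimensional space $\me\cap\be$ only at $0$.
Now (F2) gives the first inequality. If $c>0$, it shows that $\fnme\ne\me\cap\fN$, in view of
Theorem~\ref{thm:pure}. If $c=0$, the two cones coincide by Theorem~\ref{thm:sph}.

For the second inequality, take a smooth irreducible locally closed subvariety $\Sigma\subset\Omega$ of dimension
$c$ that meets some $H$-orbit transversally at a point. Then $H{\cdot}\Sigma$ contains a dense open subset of
$\cB$. The vector bundle $E=\{(\be,\xi)\mid\be\in\Sigma,\ \xi\in\me\cap\be\}$ is irreducible, of dimension
$2c+r$. By Proposition~\ref{prop:key}{\sf (b)}, the pull-back $\bbk[\me]^H\to\bbk[E]$ is injective. Hence
$\dim\me\md H\le2c+r$, and it remains to apply (F2) to $\me\to\me\md H$.
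\end{proof}

Theorems~\ref{thm:pure}, \ref{thm:sph}, and \ref{thm:aff} are the three parts of the Main Theorem.

\begin{rmk}
In Proposition~\ref{prop:HM}, generic smoothness plays the role of the familiar fact that the conormal
bundles to Schubert cells are Lagrangian. A related isotropy property of nullcones in Hamiltonian varieties
is proved by Timashev and Zhgoon~\cite{tz}, who attribute its formulation for cotangent bundles to Petukhov.
\end{rmk}

\end{document}
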